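# Decomposition of the minimal representation of a simply laced group under its parahoric subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a split simply connected group of type $D$ or $E$ over a non-archimedean local field of any characteristic. We decompose the minimal representation of $G$ under every parahoric subgroup. Each non-trivial constituent occurs once, and these constituents are indexed by conjugacy classes of affine reflections. In particular, the restriction to every maximal compact subgroup is multiplicity free. The constituents under an Iwahori subgroup are monomial, and we give them explicitly.

*Keywords:* minimal representation, parahoric subgroup, Heisenberg group, Moy–Prasad filtration. *MSC:* 22E50.

## 1. Introduction

The minimal representation of a split group of type $D_n$ or $E_n$, constructed by Kazhdan and Savin [KS], underlies the exceptional theta correspondences and the exceptional theta series (see [GS]). For a real group, the $K$-types are among the first things known about such a representation. A group over a non-archimedean field has several conjugacy classes of maximal compact subgroups, and the answer depends on the class.

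Savin [S] described the $K$-types when $K$ is hyperspecial and the field is $p$-adic. As far as we know, the other classes have remained open. In type $E_8$ they are eight of the nine. For the Weil representation of the metaplectic group, the corresponding question was answered by Prasad [P] in the hyperspecial case, by Maktouf and Torasso [MT] for all maximal compact subgroups in odd residual characteristic, and by Takahashi [T] in any residual characteristic and for the Iwahori subgroup. In this article we solve the problem for split groups of types $D$ and $E$, for all parahoric subgroups and all non-archimedean local fields. Non-split groups and covering groups are not considered.

Let $F$ be a non-archimedean local field with residue field $\mathbb F_q$. Let $G$ be the group of $F$-points of a split simply connected group of type $D_n$ or $E_n$, $I$ an Iwahori subgroup, and $W$ the affine Weyl group, with length function $\ell$. The minimal representation $\Pi$ is the irreducible smooth representation for which $\Pi^I$ is the reflection module, of dimension $n+1$, of the Iwahori–Hecke algebra.

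We show that
$$\Pi|_I=\mathbf 1^{\oplus(n+1)}\oplus\bigoplus_s\tau_s,\qquad \dim\tau_s=(q-1)\,q^{(\ell(s)-1)/2},$$
where $s$ runs over all reflections of $W$. The $\tau_s$ are irreducible and pairwise inequivalent, and each is induced from an explicit character (Theorem 5.2.1).

Now let $K\supset I$ be the parahoric subgroup attached to a set $J$ of simple reflections. The trivial representation of $K$ occurs $n+1-|J|$ times in $\Pi$. Every other constituent occurs once, and these constituents correspond bijectively to the $W_J$-conjugacy classes of reflections of $W$ (Theorem 5.1.1). For $K$ maximal, $\Pi|_K$ is therefore multiplicity free. This remains true for the maximal compact subgroups of the groups isogenous to $G$, which need not be parahoric (Theorem 5.3.1).

We deduce the dimension of the space of vectors fixed by any Moy–Prasad subgroup (Corollary 5.4.1). We also deduce, in every characteristic, that the twisted Jacquet module of $\Pi$ along a root subgroup is an irreducible representation of the Heisenberg group (Corollary 5.4.2). For this property in characteristic zero, see [KS] and [GS].

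The proof starts from the Hecke module alone. To a point $x$ of the apartment and an affine root $b$ with $b(x)>0$ we attach an eigenspace $V(x,b)\subset\Pi$. A lattice in a Heisenberg subgroup acts on it, which bounds its dimension from below. This is the computation behind the lattice models of the Weil representation for lattices that are not self-dual ([W], [MT]), and behind the bounds of [LS] and [BKMS]. When $b(x)$ is small, the known degree of the reflection representation of a finite reductive group forces equality. We then carry the equality to every depth by moving $x$.

Moving a point to reduce the depth is a method of Moy and Prasad [MP], developed by Barbasch and Moy [BM] and by DeBacker [D]. We choose the direction by the nearest point construction of instability theory [Ke]. No exponential map or $\mathfrak{sl}_2$-triple is needed, and so there is no condition on the characteristic.

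## 2. Parahoric subgroups and root characters

**2.1.** Let $\mathcal O$ be the ring of integers of $F$ and $\varpi$ a uniformizer. All representations are smooth and complex.

Let $\Phi$ be a root system of type $D_n$ ($n\ge4$), $E_6$, $E_7$ or $E_8$, spanning a Euclidean space $\mathcal A$, with $(\alpha,\alpha)=2$ for every root. Let $G$ be the simply connected Chevalley group of type $\Phi$ over $F$, with its usual elements $x_\alpha(t)$ and $h_\alpha(t)$. Write $T$ for its split maximal torus, $N$ for the normalizer of $T$, and $T_0$ for the maximal compact subgroup of $T$.

The affine roots are the functions $\alpha+k:x\mapsto(\alpha,x)+k$, with $\alpha\in\Phi$ and $k\in\mathbb Z$. They form a set $\Psi$. We adjoin the integer constants and put $\widehat\Psi=\Psi\cup\mathbb Z$. The gradient of $c\in\widehat\Psi$ is written $\dot c$. Set
$$U_{\alpha+k}=x_\alpha(\varpi^k\mathcal O),\qquad U_k=\langle h_\alpha(1+\varpi^k\mathcal O):\alpha\in\Phi\rangle\quad(k\ge1).$$
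The group $N$ acts on $\mathcal A$ through the affine Weyl group $W$ and permutes the $U_c$ accordingly. The reflection in the wall $b=0$ is written $s_b$. If $b,c\in\Psi$ and $\dot b\ne-\dot c$, then $U_b$ and $U_c$ commute, unless $\dot b+\dot c$ is a root. When $\beta$, $\gamma$ and $\beta+\gamma$ are roots,
$$[x_\beta(s),x_\gamma(t)]=x_{\beta+\gamma}(\pm st).\tag{2.1}$$

We call $x\in\mathcal A$ *generic* if the elements of $\widehat\Psi$ take pairwise distinct values at $x$. Generic points are dense, and each lies in an open alcove.

**2.2.** Let $x\in\mathcal A$. The parahoric subgroup $G_x$ is generated by $T_0$ and the $U_b$ with $b\in\Psi$ and $b(x)\ge0$. The Moy–Prasad subgroups are
$$G_{x,r}=\langle U_c:c\in\widehat\Psi,\ c(x)\ge r\rangle\quad(r>0),\qquad G_{x,r+}=\langle U_c:c\in\widehat\Psi,\ c(x)>r\rangle\quad(r\ge0).$$
We use the following standard facts ([BT], [MP]).

- These subgroups are normal in $G_x$, and $[G_{x,0+},G_{x,r}]\subset G_{x,r+}$. Each is the product, in any order, of its intersections with $T$ and with the root subgroups.
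- For $r>0$, the quotient $G_{x,r}/G_{x,r+}$ is the direct product of the abelian groups $U_c/U_{c+1}$, for $c\in\widehat\Psi$ with $c(x)=r$.
- The quotient $\overline G_x=G_x/G_{x,0+}$ is the group of $\mathbb F_q$-points of a split connected reductive group. Its root system is $\Psi_x=\{a\in\Psi:a(x)=0\}$, and its Weyl group $W_x$ is the stabilizer of $x$ in $W$.
- One has $G=G_xNG_z$ for all $x,z\in\mathcal A$.

If $r>0$ and $(x',r')$ is close enough to $(x,r)$, the definitions give
$$G_{x'}\subset G_x,\qquad G_{x,r+}\subset G_{x',r'+}\subset G_{x',r'}\subset G_{x,r}.\tag{2.2}$$

**2.3.** Let $r>0$. By a *character at $(x,r)$* we mean a non-trivial character $\chi$ of $G_{x,r}/G_{x,r+}$. Its *support* is the set of $c\in\widehat\Psi$ such that $c(x)=r$ and $\chi|_{U_c}\ne1$. We call $\chi$ a *root character* if its support is a single affine root. We call it *small* if it is $G_x$-conjugate to a root character.

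For each $b\in\Psi$, fix a non-trivial character $\psi_b$ of $U_b/U_{b+1}$. If $b(x)>0$, let $\chi_b$ be the root character at $(x,b(x))$ that extends $\psi_b$. There is a root $\beta$ with $(\dot b,\beta)=1$, so $T_0$ permutes the $q-1$ root characters with support $\{b\}$ transitively. Put
$$e(x,b)=\#\{a\in\Psi_x:(\dot a,\dot b)>0\}.$$

**Lemma 2.3.1.** *Let $b\in\Psi$ and $r=b(x)>0$.*

*(i) Let $I'$ be the Iwahori subgroup of an alcove whose closure contains $x$. Every $G_x$-conjugate of $\chi_b$ is $I'$-conjugate to $\chi_c$ for some $c\in W_xb$.*

*(ii) If $c\in\Psi$ and $c(x)=r$, then $\chi_b$ and $\chi_c$ are $G_x$-conjugate if and only if $c\in W_xb$.*

*(iii) At most $q^{e(x,b)}$ small characters at $(x,r)$ restrict to $\psi_b$ on $U_b$, and all of them are conjugate to $\chi_b$.*

*Proof.* Choose generic points $x^\pm=x+\varepsilon(\pm\dot b+\delta)$, with $\delta\in\mathcal A$ and $\varepsilon>0$ small. Among the $c\in\widehat\Psi$ with $c(x)=r$, the root $b$ takes the largest value at $x^+$ and the smallest value at $x^-$. Hence $G_{x^-,b(x^-)}=G_{x,r}$, and $\chi_b$ is trivial on $G_{x^-,b(x^-)+}$. It follows that $G_{x^-,0+}$ fixes $\chi_b$.

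The Bruhat decomposition of $\overline G_x$ gives $G_x=I'(N\cap G_x)G_{x^-,0+}$. The group $N\cap G_x$ permutes the root characters and acts on their supports through $W_x$. Since $T_0\subset I'$, this proves (i), and the "if" part of (ii).

Define the *leading term* of a character at $(x,r)$ to be the element of its support with the largest value at $x^+$. The groups $G_{x^+,s}$ are normal in $G_{x^+}$, so conjugation by $G_{x^+}$ preserves the leading term. Applying (i) with $I'=G_{x^+}$ completes the proof of (ii).

Let $\chi$ be small with $\chi|_{U_b}=\psi_b$. Its leading term is $b$. By (i), $\chi$ is $G_{x^+,0+}$-conjugate to a root character with support $\{b\}$. Now $G_{x^+,0+}$ centralizes
$$G_{x^+,b(x^+)}/G_{x^+,b(x^+)+}=U_bG_{x,r+}/G_{x,r+},$$
so this root character is $\chi_b$. Finally, $\chi_b$ is fixed by $G_{x^+,0+}\cap G_{x^-,0+}$, which has index $q^{e(x,b)}$ in $G_{x^+,0+}$. ∎

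## 3. The minimal representation

**3.1.** Fix an alcove $C$ having $0$ as a vertex. Let $I$ be its Iwahori subgroup, $\Psi^+$ the set of affine roots that are positive on $C$, and $\Delta$ the set of the $n+1$ simple ones. The Iwahori–Hecke algebra has generators $\theta_a$, $a\in\Delta$, subject to the braid relations and to $(\theta_a-q)(\theta_a+1)=0$.

Its reflection module $E$ has a basis $(v_a)_{a\in\Delta}$, and the action is
$$\theta_av=qv-f_a(v)v_a,\qquad f_a(v_c)=\begin{cases}q+1&\text{if }c=a,\\-\sqrt q&\text{if }(\dot a,\dot c)=-1,\\0&\text{otherwise.}\end{cases}$$
The adjacency matrix of an affine diagram has spectral radius $2$, and $q+1>2\sqrt q$. So the matrix $(f_a(v_c))$ is positive definite. The diagram is connected, and therefore $E$ is simple.

By Borel's theorem [B], there is a unique irreducible admissible representation $\Pi$ of $G$ with $\Pi^I\simeq E$. This is the minimal representation (see [S], [GS]). We use no other property of it.

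**3.2.** Let $x\in\overline C$ and $J=\Delta\cap\Psi_x$. Let $J_1,\dots,J_\kappa$ be the connected components of $J$, and $\Psi_1,\dots,\Psi_\kappa$ the corresponding components of $\Psi_x$.

The $\theta_a$ with $a\in J$ generate the Hecke algebra of $\overline G_x$. Its simple modules correspond to the irreducible representations of $\overline G_x$ that have a non-zero vector fixed by a Borel subgroup. Let $\rho_i$ correspond to the simple module $E_i$ spanned by the $v_a$ with $a\in J_i$. It is the reflection representation attached to $\Psi_i$. As $\Psi_i$ is simply laced,
$$\dim\rho_i=\sum_jq^{m_{ij}},\tag{3.1}$$
where the $m_{ij}$ are the exponents of $\Psi_i$ (see [CIK], or [C, §§13.8–13.9]).

**Lemma 3.2.1.** *(i) One has $\Pi^{G_{x,0+}}\simeq\mathbf 1^{\oplus(n+1-|J|)}\oplus\rho_1\oplus\dots\oplus\rho_\kappa$.*

*(ii) If $b\in\Psi_i$, then $U_b$ acts non-trivially on $\rho_i$ and trivially on $\rho_j$ for $j\neq i$.*

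*(iii) For any positive system $\Psi_x^+$ of $\Psi_x$, with height function $\operatorname{ht}$,*
$$\dim\Pi^{G_{x,0+}}=n+1+(q-1)\sum_{b\in\Psi_x^+}q^{\operatorname{ht}(b)-1}.$$

*Proof.* Since $G=G_xNI$, the $G_x$-module $\Pi$ is generated by the spaces $\Pi^{G_z}$ with $z$ generic. The image of $G_x\cap G_z$ in $\overline G_x$ contains a Borel subgroup. Averaging over $G_{x,0+}$, we see that $\Pi^{G_{x,0+}}$ is generated by vectors fixed by Borel subgroups. Its decomposition is therefore that of $E$ under the $\theta_a$, $a\in J$. By positive definiteness,
$$E=\Big(\bigcap_{a\in J}\ker f_a\Big)\oplus E_1\oplus\dots\oplus E_\kappa .$$
This proves (i).

The root subgroups of $\Psi_i$ are conjugate in $\overline G_x$ and generate a normal subgroup. This subgroup acts trivially on $\rho_j$ if and only if $\theta_a=q$ on $E_j$ for all $a\in J_i$, that is, if and only if $j\ne i$. This proves (ii).

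The number of positive roots of height $k$ equals the number of exponents that are at least $k$ [Ko]. Thus (iii) follows from (i) and (3.1). ∎

Every point of $\mathcal A$ is $W$-conjugate to a point of $\overline C$, so the lemma applies at every point.

**3.3.** Let $b\in\Psi$ have gradient $\alpha$, and let $x\in\mathcal A$ satisfy $r=b(x)>0$. We introduce the finite-dimensional spaces
$$V(x,b)=\{v\in\Pi: gv=\chi_b(g)v\ \text{ for all } g\in G_{x,r}\},$$
$$V^+(x,b)=\{v\in\Pi^{G_{x,r+}}: uv=\psi_b(u)v\ \text{ for all } u\in U_b\}.$$
The first is contained in the second and is stable under $G_{x,0+}$. We also set
$$P(x,b)=\{c\in\Psi:(\dot c,\alpha)=1,\ 0<c(x)<r\},\qquad k(x,b)=\#\{j\in\mathbb Z:0<j<r\},$$
$$d(x,b)=q^{\,k(x,b)+|P(x,b)|/2}.$$
The map $c\mapsto b-c$ is an involution of $P(x,b)$ without fixed points, so $d(x,b)$ is an integer.

**Lemma 3.3.1.** *(i) For all small $\varepsilon>0$,*
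$$V(x-\varepsilon\alpha,b)=V(x,b),\qquad d(x-\varepsilon\alpha,b)=d(x,b),\tag{3.2}$$
$$V(x+\varepsilon\alpha,b)=V^+(x,b),\qquad d(x+\varepsilon\alpha,b)=q^{e(x,b)}d(x,b).\tag{3.3}$$
*The equalities (3.2) remain true when $\alpha$ is replaced by a nearby vector.*

*(ii) Let $y=x-\frac r2\alpha$, so that $b(y)=0$. For small $t>0$, the space $V(y+t\alpha,b)$ is the $\psi_b$-eigenspace of $U_b$ in $\Pi^{G_{y,0+}}$. It is non-zero and contained in $V(x,b)$.*

*Proof.* In the direction $\alpha$, the function $b$ has derivative $2$. Every other $c\in\widehat\Psi$ with $c(x)=r$ has derivative at most $1$. This gives the statements about $V$ in (i).

On passing from $x$ to $x-\varepsilon\alpha$, neither $P$ nor $k$ changes. On passing to $x+\varepsilon\alpha$, the set $P$ gains the pairs $\{a,b-a\}$ with $a\in\Psi_x$ and $(\dot a,\alpha)=1$. The number $k$ increases by $1$ exactly when $r$ is an integer, that is, when $\Psi_x$ contains a root of gradient $\alpha$. This proves (i).

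For small $t>0$ one has $G_{y+t\alpha,2t}=U_bG_{y,0+}$ and $G_{y+t\alpha,2t+}=G_{y,0+}$. This identifies $V(y+t\alpha,b)$. It is non-zero by Lemma 3.2.1(ii) and the action of $T_0$. By (i), the space $V(y+t\alpha,b)$ increases with $t$. ∎

**3.4.** With the same notation, let $H(x,b)$ be the subgroup of $G_{x,0+}$ generated by the $U_c$ with $(\dot c,\alpha)>0$ and $c(x)>0$. Put $k=k(x,b)$ and $Z(x,b)=U_{b-k}$. By (2.1), the group $Z(x,b)$ is central in $H(x,b)$, and the quotient is abelian.

**Lemma 3.4.1.** *(i) The $q^k$ extensions of $\psi_b$ to $Z(x,b)$ are permuted transitively by $T\cap G_{x,0+}$.*

*(ii) An irreducible representation of $H(x,b)$ lying over one of these extensions has dimension $q^{|P(x,b)|/2}$.*

*(iii) Every $G_{x,0+}$-stable subspace of $V(x,b)$ has dimension divisible by $d(x,b)$.*

*Proof.* Identify $Z(x,b)/U_{b+1}$ with $\mathcal O/\varpi^{k+1}\mathcal O$. If $\psi$ is one extension, the others are the characters $t\mapsto\psi(ut)$ with $u\in1+\varpi\mathcal O$. Multiplication by $u$ is induced by $h_\beta(u)$, for any root $\beta$ with $(\alpha,\beta)=1$. This gives (i).

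For each root $\gamma$ with $(\gamma,\alpha)=1$, let $c_\gamma$ be the smallest affine root of gradient $\gamma$ that is positive at $x$. Then $H(x,b)/Z(x,b)=\prod_\gamma U_{c_\gamma}$. The pairing $\psi([\,\cdot\,,\cdot\,])$ links the factor of $\gamma$ only with that of $\gamma'=\alpha-\gamma$.

The character $\psi$ is trivial on $U_{b+1}$ and not on $U_b$. By (2.1), the annihilator of $U_{c_{\gamma'}}$ in $U_{c_\gamma}$ is therefore $U_{b+1-c_{\gamma'}}$. Now $b+1-c_{\gamma'}$ is the smallest affine root of gradient $\gamma$ whose value at $x$ is at least $r$. So the radical of the pairing has index $q^{|P(x,b)|}$, and (ii) follows from the Stone–von Neumann theorem.

To obtain (iii), decompose the subspace under $Z(x,b)$ and apply (i) and (ii). ∎

In particular, $\dim V(x,b)\ge d(x,b)$. If equality holds, then $V(x,b)$ is irreducible under $G_{x,0+}$.

**3.5.** We first establish this equality near a wall.

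**Proposition 3.5.1.** *Let $y\in\mathcal A$. For $x$ close enough to $y$, and for $b\in\Psi_y$ with $b(x)>0$, one has $\dim V(x,b)=d(x,b)$.*

*Proof.* By the last statement of Lemma 3.3.1(i), we may assume that $x$ is generic. It then defines a positive system $\Psi_y^+$.

Between $G_{x,0+}$ and $G_{y,0+}$, the filtration $G_{x,s}$ jumps once for each $b\in\Psi_y^+$, with quotient $U_b/U_{b+1}$. Each non-trivial character of this quotient has an eigenspace of dimension $\dim V(x,b)$. Hence
$$\dim\Pi^{G_{y,0+}}=\dim\Pi^{G_{x,0+}}+(q-1)\sum_{b\in\Psi_y^+}\dim V(x,b).\tag{3.4}$$
The first term on the right is at least $\dim\Pi^{G_x}=n+1$.

For $b\in\Psi_y^+$ one has $k(x,b)=0$, and $P(x,b)$ consists of the $c\in\Psi_y^+\setminus\{b\}$ that $s_b$ makes negative. The reflection $s_b$ permutes the remaining positive roots other than $b$, so they contribute $0$ to the sum
$$2\operatorname{ht}(b)=\sum_{c\in\Psi_y^+}(\dot c,\dot b).$$
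Therefore $|P(x,b)|=2\operatorname{ht}(b)-2$, and $\dim V(x,b)\ge d(x,b)=q^{\operatorname{ht}(b)-1}$. Comparing (3.4) with Lemma 3.2.1(iii) shows that all these inequalities are equalities. ∎

## 4. Characters of the Moy–Prasad subgroups in the minimal representation

In this section we show that only small characters occur in $\Pi$, and we compute their multiplicities. Call a pair $(x,r)$, with $r>0$, *good* if every character at $(x,r)$ that occurs in $\Pi$ is small.

**4.1.** We need two lemmas.

**Lemma 4.1.1.** *(i) For every $y\in\mathcal A$, the pairs $(x,r)$ with $r>0$ that are close enough to $(y,0)$ are good.*

*(ii) The good pairs form an open set.*

*Proof.* (i) Let $\chi$ occur at such a pair, and let $b$ belong to its support. Then $b\in\Psi_y$. After conjugation by $T_0$, we may assume that $\chi|_{U_b}=\psi_b$. The $\chi$-eigenspace then lies in $V^+(x,b)$.

By (3.3), $V^+(x,b)=V(x+\varepsilon\dot b,b)$. By Proposition 3.5.1 and Lemma 3.4.1, this space is irreducible under $G_{x+\varepsilon\dot b,0+}$, which is a subgroup of $G_x$. It contains $V(x,b)\ne0$, so it is a sum of eigenspaces for conjugates of $\chi_b$. Thus $\chi$ is small.

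(ii) Let $(x,r)$ be good, let $(x',r')$ be close to it, and let $\chi'$ occur at $(x',r')$. By (2.2), a $\chi'$-eigenvector is fixed by $G_{x,r+}$. Decomposing it under $G_{x,r}$, we find a character $\chi$ at $(x,r)$ that occurs in $\Pi$ and extends $\chi'$.

Choose an alcove whose closure contains $x'$, and hence $x$. Its Iwahori subgroup $I'$ lies in $G_{x'}$. By Lemma 2.3.1(i), there is $g\in I'$ such that $g\chi$ is a root character. Then $g\chi'$ is a character at $(x',r')$ which is the restriction of a root character. So it is itself a root character. ∎

For a character $\chi$ at $(x,r)$, let $\Gamma(\chi)\subset\mathcal A$ be the convex hull of the gradients of the elements of its support. The next statement is the usual consequence of depth zero (compare [MP]).

**Lemma 4.1.2.** *If a character $\chi$ at $(x,r)$ occurs in $\Pi$, then $0\notin\Gamma(g\chi)$ for some $g\in G_x$.*

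*Proof.* The $G_x$-module $\Pi$ is generated by the spaces $\Pi^{G_z}$, $z\in\mathcal A$. After conjugating $\chi$, we may therefore assume that the projection onto the $\chi$-eigenspace is non-zero on some $\Pi^{G_z}$. Then $\chi$ is trivial on $G_{x,r}\cap G_z$.

For $c$ in the support of $\chi$, it follows that $U_c\not\subset G_z$. So $c$ is an affine root with $c(z)<0$, and $(\dot c,x-z)=r-c(z)>0$. ∎

**4.2.** We can now determine the characters that occur.

**Theorem 4.2.1.** *Let $x\in\mathcal A$ and $r>0$. A character at $(x,r)$ occurs in $\Pi$ if and only if it is small.*

*Proof.* Small characters occur by Lemma 3.3.1(ii). Suppose that some pair is not good. By Lemma 4.1.1, the pairs that are not good form a closed subset of $\mathcal A\times[0,\infty)$ that does not meet $\mathcal A\times\{0\}$. This subset is $W$-invariant and $\overline C$ is compact. So it contains a pair $(x,r)$ with $r>0$ minimal.

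Let $\chi$ be a character at $(x,r)$ that occurs and is not small. Within its finite $G_x$-orbit, choose it so that the distance from $0$ to $\Gamma(\chi)$ is as large as possible. Let $\lambda$ be the point of $\Gamma(\chi)$ nearest to $0$. By Lemma 4.1.2, $\lambda\ne0$. Every $c$ in the support satisfies $(\dot c,\lambda)\ge|\lambda|^2$, with equality for at least one $c$.

For small $\varepsilon>0$, put $x'=x-\varepsilon\lambda$ and $r'=r-\varepsilon|\lambda|^2$. If $c\in\widehat\Psi$ and $c(x)=r$, then
$$c(x')-r'=\varepsilon\big(|\lambda|^2-(\dot c,\lambda)\big).\tag{4.1}$$
Hence $\chi$ is trivial on $G_{x',r'+}$ and non-trivial on $G_{x',r'}$. Its restriction is a character at $(x',r')$ that occurs in $\Pi$. As $r'<r$, this restriction is small. Choose $g\in G_{x'}\subset G_x$ taking it to a root character, with support $\{b\}$.

By (4.1), $(\dot b,\lambda)=|\lambda|^2$, and every other element $c$ of the support of $g\chi$ satisfies $(\dot c,\lambda)>|\lambda|^2$. So $\Gamma(g\chi)$ lies in the half-space $(\,\cdot\,,\lambda)\ge|\lambda|^2$ and meets its boundary only at $\dot b$.

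By the choice of $\chi$, the set $\Gamma(g\chi)$ contains a point of norm at most $|\lambda|$. The only such point of the half-space is $\lambda$. Therefore $\lambda=\dot b$ and $|\lambda|^2=2$. No $c\in\widehat\Psi$ satisfies $(\dot c,\dot b)>2$, so $g\chi$ has support $\{b\}$. Thus $\chi$ is small, which is a contradiction. ∎

**4.3.** The multiplicities follow.

**Theorem 4.3.1.** *Whenever $b(x)>0$, the space $V(x,b)$ has dimension $d(x,b)$ and is irreducible under $G_{x,0+}$.*

*Proof.* Decompose $V^+(x,b)$ under $G_{x,b(x)}$. Theorem 4.2.1 and Lemma 2.3.1(iii) give, for every $x$ with $b(x)>0$,
$$\dim V^+(x,b)\le q^{e(x,b)}\dim V(x,b).\tag{4.2}$$
With $\alpha$ and $y$ as in Lemma 3.3.1, put
$$\mu(t)=\frac{\dim V(y+t\alpha,b)}{d(y+t\alpha,b)},\qquad t>0.$$
For each $t$ and all small $\varepsilon>0$, the relations (3.2), (3.3) and (4.2) show that $\mu(t-\varepsilon)=\mu(t)$ and $\mu(t+\varepsilon)\le\mu(t)$. So $\mu$ is non-increasing.

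It equals $1$ for small $t$, by Proposition 3.5.1. It is always at least $1$, by Lemmas 3.3.1 and 3.4.1. Hence $\mu=1$ everywhere. Irreducibility follows from Lemma 3.4.1(iii). ∎

## 5. Restriction of the minimal representation to a parahoric subgroup

**5.1.** Let $x\in\overline C$, with the notation of 3.2. If $b(x)>0$, let $G_x(\chi_b)$ be the stabilizer of $\chi_b$ in $G_x$, and let $\tau_{x,b}$ be the $G_x$-submodule of $\Pi$ generated by $V(x,b)$. The *depth* of an irreducible representation of $G_x$ is the least $r\ge0$ such that $G_{x,r+}$ acts trivially.

**Theorem 5.1.1.** *(i) The representation $\tau_{x,b}$ is irreducible of depth $b(x)$, it depends only on the orbit $W_xb$, and*
$$\tau_{x,b}\simeq\operatorname{Ind}_{G_x(\chi_b)}^{G_x}V(x,b).$$

*(ii) As $b$ runs over representatives of the $W_x$-orbits of affine roots with $b(x)>0$,*
$$\Pi|_{G_x}=\mathbf 1^{\oplus(n+1-|J|)}\oplus\bigoplus_{i=1}^\kappa\rho_i\oplus\bigoplus_b\tau_{x,b}.$$
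*The $\rho_i$ and the $\tau_{x,b}$ in this sum are non-trivial and pairwise inequivalent.*

*Proof.* For $r>0$, let $\Pi_r$ be the sum of the eigenspaces of the characters at $(x,r)$. Then $\Pi^{G_{x,r+}}=\Pi^{G_{x,r}}\oplus\Pi_r$. The jumps of the filtration are discrete and $\Pi$ is smooth, so
$$\Pi=\Pi^{G_{x,0+}}\oplus\bigoplus_{r>0}\Pi_r.$$
Lemma 3.2.1 describes the first summand.

By Theorem 4.2.1 and Lemma 2.3.1(ii), the $G_x$-orbits of the characters in $\Pi_r$ correspond to the $W_x$-orbits of the affine roots $b$ with $b(x)=r$. The sum of the eigenspaces in the orbit of $\chi_b$ is $\tau_{x,b}$, which is thus induced from $V(x,b)$. By Theorem 4.3.1, $V(x,b)$ is irreducible under $G_{x,0+}\subset G_x(\chi_b)$. Clifford's theorem shows that $\tau_{x,b}$ is irreducible.

The depth and the orbit of $\chi_b$ distinguish these representations from one another. The depth also distinguishes them from the $\rho_i$. ∎

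**Remark.** The map $b\mapsto s_b$ is a bijection from $\Psi^+$ onto the set of reflections of $W$. The reflections lying in $W_x$ form one conjugacy class for each component $\Psi_i$. The non-trivial constituents of $\Pi|_{G_x}$ are therefore indexed by all the $W_x$-conjugacy classes of reflections of $W$. For $x$ hyperspecial and $F$ $p$-adic, the decomposition is that of Savin [S].

**5.2.** We now take $x$ in the open alcove $C$. Then $G_x=I$ and $W_x=1$, and we write $I^+=G_{x,0+}$. For $x'$ near $x$, (2.2) gives $V(x,b)\subset V(x',b)$. The irreducible subspace $\tau_{x,b}$ is therefore locally constant in $x$, hence independent of $x\in C$. We denote it by $\tau_b$. It is the representation $\tau_s$ of the introduction, for $s=s_b$.

Let $b\in\Psi^+$ have gradient $\alpha$. Choose $x\in C$ so that its projection $y=x-\frac12b(x)\alpha$ lies on no wall other than $b=0$. The group $I_b^+=U_bG_{y,0+}$ is the pro-unipotent radical of the Iwahori subgroup $G_{y+\varepsilon\alpha}$. Let $T_b$ be the kernel of the map $T_0\to\mathbb F_q^\times$ given by $\alpha$.

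Extend $\psi_b$ to a character of $T_bI_b^+$ that is trivial on $T_b$ and on $G_{y,0+}$. Let $\xi_b$ be the restriction of this character to
$$Q_b=T_b\,(I^+\cap I_b^+).$$

**Theorem 5.2.1.** *(i) One has $\Pi|_I=\mathbf 1^{\oplus(n+1)}\oplus\bigoplus_{b\in\Psi^+}\tau_b$, and the $\tau_b$ are irreducible and pairwise inequivalent.*

*(ii) One has $\tau_b\simeq\operatorname{Ind}_{Q_b}^I\xi_b$ and $\dim\tau_b=(q-1)\,q^{(\ell(s_b)-1)/2}$.*

*(iii) For any $x\in\overline C$,*
$$\tau_{x,b}|_I=\bigoplus_{c\in W_xb}\tau_c,\qquad\rho_i|_I=\mathbf 1^{\oplus|J_i|}\oplus\bigoplus_{c\in\Psi_i\cap\Psi^+}\tau_c.$$

*Proof.* Statement (i) is the case $J=\emptyset$ of Theorem 5.1.1.

(ii) Since $I=T_0I^+$, the orbit of $\chi_b$ has $q-1$ elements. So $\dim\tau_b=(q-1)\,d(x,b)$.

Let $m$ be the number of walls that meet the open segment from $y$ to $x$. We have $d(y+\varepsilon\alpha,b)=1$. By (3.2) and (3.3), each wall crossed multiplies $d$ by $q$. Thus $d(x,b)=q^m$. The segment from $x$ to $s_bx$ meets $\ell(s_b)$ walls and is symmetric under $s_b$, so $\ell(s_b)=2m+1$. This gives the dimension.

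By Lemma 3.3.1(ii) and Theorem 4.3.1, $V(y+\varepsilon\alpha,b)$ is a line contained in $\tau_b\cap\Pi^{G_{y,0+}}$. The image of $T_b$ in $\overline G_y$ is central. It acts trivially on $\Pi^{G_{y,0+}}$, because this space is generated by vectors fixed by Borel subgroups. So $Q_b$ acts on the line by $\xi_b$, and $\tau_b$ is a quotient of $\operatorname{Ind}_{Q_b}^I\xi_b$.

The alcoves of $x$ and $y+\varepsilon\alpha$ are separated by $m$ walls, so $[I:Q_b]=(q-1)q^m$. The two representations have the same dimension and are therefore isomorphic.

(iii) If $c(x)>0$ and $x'\in C$ is close to $x$, then $0\ne V(x,c)\subset V(x',c)\subset\tau_c$. So $V(x,c)$ generates $\tau_c$ under $I$. The first formula now follows from Lemma 2.3.1(i).

By (i), the first formula and Theorem 5.1.1, the space $\Pi^{G_{x,0+}}$ is the sum of $\Pi^I$ and the $\tau_c$ with $c\in\Psi_x\cap\Psi^+$. If $c\in\Psi_i$, then $U_c$ acts non-trivially on $\tau_c$, so $\tau_c\subset\rho_i$ by Lemma 3.2.1(ii). Finally, $\rho_i^I=E_i$ has dimension $|J_i|$. ∎

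Parts (ii) and (iii) together give the dimension of every constituent under every parahoric subgroup.

**5.3.** The maximal compact subgroups of $G$ are the conjugates of the $G_x$ with $x$ a vertex of $C$. For such a vertex, $J=\Delta\setminus\{a\}$ and $a(x)=1/m_a$, where $m_a$ is the coefficient of $a$ in the relation $\sum_{c\in\Delta}m_cc=1$.

**Theorem 5.3.1.** *(i) Let $x$ be a vertex of $C$. Then $\Pi|_{G_x}$ is multiplicity free. Besides the trivial representation, it has $\kappa$ constituents of each integer depth $r\ge0$, one constituent of each positive depth in $\frac1{m_a}\mathbb Z\setminus\mathbb Z$, and no others.*

*(ii) Let $G'$ be the group of $F$-points of any split semisimple group with root system $\Phi$, and let $\Pi'$ be a representation of $G'$ whose pull-back to $G$ is $\Pi$. Then the restriction of $\Pi'$ to any maximal compact subgroup of $G'$ is multiplicity free.*

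*Proof.* (i) Here $|J|=n$, so Theorem 5.1.1 gives multiplicity one. It remains to count the $W_x$-orbits of affine roots with a given value $r>0$ at $x$. All such values lie in $\frac1{m_a}\mathbb Z$. If $r$ is an integer, these roots form the set $\Psi_x+r$, which has $\kappa$ orbits.

Suppose that $r\in\frac1{m_a}\mathbb Z\setminus\mathbb Z$. Then $m_a>1$, so $a$ is a simple root of $\Phi$, with coefficient $m_a$ in the highest root. Its coefficients in the positive roots take every value from $1$ to $m_a$. Hence some affine root has value $r$ at $x$.

Let $b$ and $c$ be two such roots. After applying elements of $W_x$, we may assume that $\dot b$ and $\dot c$ are dominant for $J$. The space $\mathcal A$ is the orthogonal sum of the subspaces $\mathcal A_i$ spanned by the gradients of the $\Psi_i$. Moreover $b-c\in\mathbb ZJ$, since $b$ and $c$ have the same coefficient on $a$.

If $\dot c$ projects to $0$ on $\mathcal A_i$, then the projection of $\dot b$ lies in the root lattice of $\Psi_i$ and has squared norm at most $2$. Were it non-zero, it would be a root and would equal $\dot b$, and $r$ would be an integer. By symmetry, $\dot b$ and $\dot c$ have non-zero projections on the same $\mathcal A_i$.

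Two non-zero dominant vectors of an irreducible root system have positive scalar product. So $(\dot b,\dot c)>0$. Then either $b=c$, or $b-c\in\Psi_x$ and $s_{b-c}$ exchanges $b$ and $c$. There is therefore a single orbit.

(ii) A maximal compact subgroup $K'$ fixes a point of the building, and so permutes the vertices of a facet. It stabilizes the face spanned by one orbit of vertices, and by maximality it is the full stabilizer of that face. After conjugation, this face is the facet of a point $x\in\overline C$. The intersection of $K'$ with the image of $G$ is the image of $G_x$. The quotient of $K'$ by this image is abelian, because the cokernel of $G\to G'$ is abelian.

The $G_x$-stable complement of $\Pi^{G_x}$ is stable under $K'$. It is already multiplicity free under $G_x$, and it has no constituent in common with $\Pi^{G_x}$.

Since the $f_c$ form a basis of $E^*$, the space $\Pi^{G_x}=\bigcap_{c\in J}\ker f_c$ is the direct sum of the lines $\Pi^{G_z}$, where $z$ runs over the vertices of the facet. The group $K'$ permutes these lines transitively. So $\Pi^{G_x}$ is a representation of an abelian group induced from a character of a subgroup, and such a representation is multiplicity free. ∎

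**5.4.** We end with two consequences.

**Corollary 5.4.1.** *For $x\in\overline C$ and $r>0$,*
$$\dim\Pi^{G_{x,r}}=n+1+(q-1)\sum_{\substack{b\in\Psi^+\\ b(x)<r}}q^{(\ell(s_b)-1)/2}.$$

*Proof.* The space $\Pi^{G_{x,r}}$ is the sum of the constituents of $\Pi|_{G_x}$ of depth less than $r$. Apply Theorem 5.2.1. ∎

For $\alpha\in\Phi$, let $H$ be the Heisenberg group generated by the $x_\gamma(F)$ with $(\gamma,\alpha)>0$. Its centre is $Z=x_\alpha(F)$. For a character $\psi$ of $Z$, let $\Pi_{Z,\psi}$ be the largest quotient of $\Pi$ on which $Z$ acts by $\psi$.

**Corollary 5.4.2.** *If $\psi\ne1$, then $\Pi_{Z,\psi}$ is a non-zero irreducible representation of $H$.*

*Proof.* The torus $T$ permutes the non-trivial characters of $Z$ transitively, and $Z$ acts non-trivially on $\Pi$. Hence $\Pi_{Z,\psi}\ne0$.

For irreducibility we pass to the limit along a coroot, in the manner of Mœglin and Waldspurger [MW]. Let $b$ be the affine root of gradient $\alpha$ such that $\psi$ is trivial on $U_{b+1}$ and not on $U_b$. We may take $\psi_b=\psi|_{U_b}$. Choose $y$ with $b(y)=0$ and put $x=y+t\alpha$. For all $t>0$ outside a discrete set, $b$ is the only element of $\widehat\Psi$ with value $2t$ at $x$. We consider only these $t$.

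Let $V_t$ be the $\psi$-eigenspace of $Z(x,b)$ in $V(x,b)$. By Theorem 4.3.1 and Lemma 3.4.1, it is irreducible under $H(x,b)\subset H$.

Let $v\in\Pi$. If $c\in\widehat\Psi$ satisfies $\dot c\ne\alpha$ and $c(x)>2t$, then $c(y)>t$. For large $t$, all these groups $U_c$ fix $v$. So $G_{x,2t+}$ and $U_{b+1}$ have the same orbit through $v$, and the average of $v$ over $U_{b+1}$ is fixed by $G_{x,2t+}$. The group $Z(x,b)$ contains $U_{b+1}$ and normalizes $G_{x,2t+}$. Consequently the projection of $v$ onto the $\psi$-eigenspace of $Z(x,b)$ lies in $V_t$. This projection has the same image as $v$ in $\Pi_{Z,\psi}$.

Any two vectors of $\Pi_{Z,\psi}$ therefore lie in the image of a single $V_t$. If the first is non-zero, the $H$-submodule that it generates contains the second. ∎
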